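\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathrm D}
\newcommand{\Dc}{\mathrm D_{\mathrm{cons}}}
\newcommand{\Dl}{\mathrm D_{\mathrm{lis}}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\cHom}{\mathbf{Hom}}
\newcommand{\cG}{\mathbf{R\Gamma}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
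\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\sotimes}{\otimes^{\blacksquare}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Finiteness for constructible sheaves with solid coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solid $\Zl$-algebras for which the constructible sheaves of Hemo, Richarz and Scholbach are stable under the six operations on quasi-excellent schemes. The answer is a condition on idempotents. It holds for all complete Huber rings, Noetherian or not, and for $B_{\mathrm{dR}}$. It fails for the Robba ring.

Under this condition we also extend Gabber's biduality theorem. For odd $\ell$, we deduce that constructible Weil sheaves over a finite field do not depend on the topology of the coefficient ring.
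\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most uses of \'etale cohomology rest on a finiteness theorem: direct images of constructible sheaves are constructible. With torsion coefficients it is due to Deligne for varieties \cite{SGA45} and to Gabber for quasi-excellent schemes \cite{ILO}. Reduction modulo an ideal of definition extends it to Noetherian adic rings and to algebraic extensions of $\Ql$, see \cite[\S\S6.7, 6.8]{BS}. Families of local systems, however, live over many other rings, such as affinoid algebras, perfectoid rings and period rings.

Hemo, Richarz and Scholbach \cite{HRS} attach to a scheme $X$ and an arbitrary condensed ring $\Lambda$ two subcategories
\[
\Dl(X,\Lambda)\subset\Dc(X,\Lambda)\subset\D(X,\Lambda)
\]
of the derived $\infty$-category of pro\'etale $\Lambda$-modules. The first consists of the dualizable objects, called \emph{lisse}. The second consists of the objects that become dualizable on a stratification, called \emph{constructible}. They obtain the six operations for the classical coefficient rings \cite[Remark 7.10]{HRS}. More recently, Ruimy, Tubach and Wolf \cite{RTW} constructed six operations on the much larger categories of all solid sheaves, for any solid $\Zl$-algebra $\Lambda$. This leaves the question of finiteness: for which $\Lambda$ do the operations preserve $\Dc$? We answer it for all solid $\Zl$-algebras.

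For a perfect complex $N\in\Dl(*,\Lambda)$, write $E(N)=\mathrm H^0\iEnd_\Lambda(N)$. This is a condensed associative ring.

\begin{definition}\label{def:adm}
A solid commutative $\Zl$-algebra $\Lambda$ is \emph{c-admissible} if, for every perfect complex $N$ and every set $I$, each map of condensed $\Zl$-algebras $\Zl^I\to E(N)$ factors through $\Zl^{I_0}$ for a finite subset $I_0\subset I$.
\end{definition}

Thus a perfect complex must not split into infinitely many pieces in a convergent way. The condition holds for complete Huber rings in which $\ell$ is topologically nilpotent, hence for all Banach algebras over $\Ql$ or $\Fl((t))$. It holds for $B^+_{\mathrm{dR}}$, $B_{\mathrm{dR}}$ and $\Ql((t))$. It also holds for any abstract $\Zl$-algebra with the relatively discrete structure used in \cite{FS,Zhu}. See Proposition \ref{prop:examples}.

\begin{theorem}[Theorem \ref{thm:finite}, Proposition \ref{prop:converse}]\label{intro:main}
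Let $\Lambda$ be a solid $\Zl$-algebra, and let $p\neq\ell$ be a prime. The following are equivalent.
\begin{enumerate}
\item The ring $\Lambda$ is c-admissible.
\item For every finite type morphism $f\colon Y\to X$ of quasi-excellent Noetherian $\Z[1/\ell]$-schemes, the functor $f_*$ maps $\Dc(Y,\Lambda)$ to $\Dc(X,\Lambda)$.
\item For every algebraically closed field $k$ of characteristic $p$, direct image along the projection $\A^2_k\to\A^1_k$ takes lisse $\Lambda$-sheaves to constructible ones.
\end{enumerate}
\end{theorem}

For instance, finiteness holds over the ring of functions on the closed unit disc. It fails over the ring of functions on the open unit disc (Example \ref{ex:disc}).

\begin{theorem}[Theorems \ref{thm:six}, \ref{thm:dual}]
Let $\Lambda$ be c-admissible. On quasi-excellent Noetherian $\Z[1/\ell]$-schemes the categories $\Dc(-,\Lambda)$ carry the six operations. They satisfy proper and smooth base change, Poincar\'e duality and absolute purity. If $\omega\in\Dc(X,\Zl)$ is dualizing modulo $\ell$, then $\omega\otimes\Lambda$ is dualizing for $\Dc(X,\Lambda)$.
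\end{theorem}

Base change and Poincar\'e duality were obtained for solid sheaves in \cite{RTW}. The new assertions are constructibility and biduality. For earlier perfectness results on the cohomology of families of local systems, see Ant\'onio \cite{Ant}.

A general $\Lambda$ has no ring of definition, and the cohomology sheaves of a lisse complex need not be finitely generated. So one cannot choose a lattice and reduce it. We use the following substitute for a finite CW structure, which does not mention $\Lambda$ at all.

\begin{theorem}[Theorem \ref{thm:cells}]
Let $T$ be a connected quasi-excellent Noetherian $\Z[1/\ell]$-scheme with finite total $\Fl$-cohomology. There is an object $P\in\D(T,\Zl)$ which corepresents a stalk functor on solid unipotent sheaves, and such that $\Zl$ is a successive extension of $\dim\mathrm H^*(T,\Fl)$ shifts of $P$.
\end{theorem}

Hence the cohomology of such a sheaf is built from finitely many copies of its stalk. The role of c-admissibility is to make a lisse sheaf unipotent on a finite cover.

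Now let $X_0$ be of finite type over $\F_q$. A constructible Weil sheaf on $X_0$ is a constructible sheaf on $X_0\otimes\bar\F_q$ together with an isomorphism to its Frobenius pullback \cite{HRS2}. Let $\Lambda^\circ$ be the underlying abstract $\Zl$-algebra of $\Lambda$, with its relatively discrete structure.

\begin{theorem}[Theorem \ref{thm:weil}]\label{intro:weil}
If $\ell\nmid 2q$ and $\Lambda$ is c-admissible, then extension of scalars is an equivalence
\[
\Dc(X_0^{\mathrm{Weil}},\Lambda^\circ)\xrightarrow{\ \cong\ }\Dc(X_0^{\mathrm{Weil}},\Lambda).
\]
In particular, every constructible Weil sheaf is defined over a finitely generated $\Zl$-subalgebra of $\Lambda$.
\end{theorem}

So every analytic family of constructible Weil complexes is algebraic. This is a global counterpart of Grothendieck's monodromy theorem in families. For local systems, related algebraicity statements appear in \cite{Zhu,AGKRRV}. The arithmetic input is de Jong's conjecture \cite{dJ}, proved by Gaitsgory \cite{Gai} for $\ell\ne2$. It is used only in Section \ref{sec:weil}.

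\begin{remark}
We do not treat non-solid condensed rings or non-Noetherian schemes, both of which are allowed in \cite{HRS}. The necessity of c-admissibility is proved using wild ramification, and is not claimed for schemes of characteristic zero alone.
\end{remark}

\section{Prelude on solid modules}

\subsection{Notation}
We fix a prime $\ell$ and suppress cutoff cardinals. Schemes are Noetherian and quasi-excellent over $\Z[1/\ell]$, except for objects of pro\'etale sites. This class is stable under finite type morphisms and strict henselization. Functors on complexes are derived. Put $\D(X)=\D(X,\Zl)$ and $\Lambda_*=\Lambda(*)$.

Let $c_X\colon X_\proet\to *_\proet$ be the canonical map of sites. We write
\[
A_X=c_X^*A,\qquad \cG(X,M)=c_{X*}M,\qquad \cHom(M,N)=c_{X*}\iHom(M,N).
\]
The last two are condensed complexes. For a geometric point $x$ we have $\D(x)=\D(*)$, so the stalk $M_x$ is also a condensed complex. We use four results of \cite{HRS}.
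\begin{itemize}
\item For $W$ w-contractible affine, or an extremally disconnected set, $\mathrm R\Gamma(W,-)$ is t-exact and commutes with limits and colimits. It identifies $\Dl(W,\Lambda)$ with the perfect complexes over $\Lambda(W)$ (Lemma 4.1).
\item For $W$ w-contractible affine, the pullback $\pi_W^*\colon\D(\pi_0W,\Lambda)\to\D(W,\Lambda)$ is fully faithful. An object $K$ lies in its image if and only if $\mathrm R\Gamma(-,K)$ inverts those maps of w-contractible affines over $W$ that are isomorphisms on $\pi_0$ (Proposition 4.3).
\item On a Noetherian scheme, a sheaf is lisse if and only if it is pro\'etale locally of the form $N_X$ with $N$ perfect (Theorem 4.13). In particular, stalks detect the vanishing of constructible sheaves.
\item Direct images along qcqs maps, and $\cG$ of qcqs schemes, commute with filtered colimits in $\D^{\ge0}$ (Lemma 5.3).
\end{itemize}

\subsection{Modules over profinite rings}
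Solid $\Zl$-modules are stable under limits, colimits, extensions and internal Hom. They satisfy $\Hom(\Zl[[S]],A)=A(S)$ for profinite $S$ \cite[Lectures V, VI]{Sch}. The following facts are standard; for (1), see also \cite{CGMW}.

\begin{lemma}\label{lem:solid}
Let $R$ be a profinite $\Zl$-algebra and $E$ a solid $\Zl$-algebra, both possibly noncommutative.
\begin{enumerate}
\item Every solid $R$-module is a filtered colimit of profinite $R$-modules.
\item For a profinite group $G$, any homomorphism $G\to E^\times$ extends uniquely to a ring map $\Zl[[G]]\to E$. If a ring map $R\to E$ kills a map $S\to R$ from a profinite set, then it kills the closed two-sided ideal generated by the image.
\item If $A$ is solid and $V\in X_\proet$ is qcqs, then $A_X(V)=A(\pi_0V)$.
\item The functor $-\sotimes_{\Zl}\Zl^I$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), present the module by direct sums of the compact projective objects $R[[S]]$. It is then a filtered colimit of cokernels of maps of profinite modules.

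For (2), the extension exists by solidity, and is multiplicative because $\Zl[[G]]\sotimes\Zl[[G]]=\Zl[[G\times G]]$. The ideal in question is the image of $\Zl[[R\times S\times R]]\to R$.

Part (3) holds for w-contractible affine $V$, see the proof of \cite[Proposition 4.3]{HRS}. In general, take w-contractible affine covers $V_0\to V$ and $V_1\to V_0\times_VV_0$. The sheaf property of $\Ql/\Zl$ is Pontryagin dual to the exactness of
\[
\Zl[[\pi_0V_1]]\to\Zl[[\pi_0V_0]]\to\Zl[[\pi_0V]]\to0.
\]
Now apply $\Hom(-,A)$.

For (4), the derived functor sends a profinite module $A$ to $A^I$, as one sees from a projective resolution. Conclude by (1).
\end{proof}

For an abstract $\Zl$-module $V$, let $V^\circ$ be the colimit of its finitely generated submodules with their $\ell$-adic topologies. Thus $V^\circ(S)=V\otimes_{\Zl}C(S,\Zl)$, and $V\mapsto V^\circ$ is exact. We call $V^\circ$ \emph{relatively discrete}. For a condensed module $A$ we put $A^\circ=A(*)^\circ$, which maps to $A$.

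\subsection{Examples of c-admissible rings}
We say that $\Lambda$ has \emph{open units} if any $f\in\Lambda(S)$ whose value at a point $s\in S$ is a unit becomes a unit on a neighborhood of $s$.

\begin{proposition}\label{prop:examples}
A solid $\Zl$-algebra $\Lambda$ is c-admissible in each of the following cases.
\begin{enumerate}
\item It has open units.
\item It is quasi-separated, and $\Lambda_*$ is a field.
\item It is relatively discrete.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Zl^I\to E(N)$ be given. We must show that it kills the idempotent $1_{I\setminus I_0}$ for some finite $I_0$.

For (1), choose an extremally disconnected cover $S\to\{0,1\}^I\subset\Zl^I$. It gives an idempotent endomorphism of $N(S)$, whose image $N'$ is a perfect $\Lambda(S)$-complex. Let $s\in S$ lie over $0$, so that $N'$ has zero fiber at $s$. The surjection $\colim_{S'\ni s}\Lambda(S')\to\Lambda_*$ has kernel in the Jacobson radical. By Nakayama's lemma, $N'$ vanishes near $s$. By compactness, it vanishes over a neighborhood of $0\in\{0,1\}^I$. This neighborhood contains some $1_{I\setminus I_0}$.

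In case (2), $E(N)$ is a finite product of matrix rings, so almost all idempotents $1_{\{i\}}$ map to zero. The kernel is closed by quasi-separatedness.

In case (3), $E(N)$ is relatively discrete. The map therefore factors through a quotient of $\Zl^I$ that is finite over $\Zl$.
\end{proof}

A complete Huber ring in which $\ell$ is topologically nilpotent is a limit of discrete $\ell$-primary groups. It is therefore solid, and it has open units. Having open units passes to filtered colimits and to limits of towers of nilpotent thickenings, which covers dagger algebras and $B^+_{\mathrm{dR}}$. Case (2) covers $B_{\mathrm{dR}}$ and $\Ql((t))$.

\begin{example}\label{ex:disc}
Let $\Lambda$ be the Fr\'echet algebra of functions on the open unit disc over $\Ql$, and let $N=\Lambda/\log(1+t)$. Then $E(N)=\prod_n\Ql(\zeta_{\ell^n})$ contains $\Zl^{\mathbb N}$, so $\Lambda$ is not c-admissible. For the Robba ring one gets $E(N)=\colim_m\prod_{n\ge m}\Ql(\zeta_{\ell^n})$. Every cofinite idempotent of $\Zl^{\mathbb N}$ maps to $1$ in this ring. So the Robba ring is not c-admissible either.
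\end{example}

\section{D\'evissage}

This section sets up the passage from finite to solid sheaves. The two lemmas are special cases of results on solid sheaves in \cite[\S VII.1]{FS} and \cite[\S1]{RTW}; we give the short direct proofs.

Call an object of $\D(X)$ \emph{finite} if it is bounded and its cohomology sheaves are constructible \'etale sheaves of finite $\ell$-groups. Gabber's theorem \cite[Expos\'e XIII, Th\'eor\`eme 1.1.1]{ILO}, combined with \cite[Lemma 5.4.3]{BS}, says that $f_*$ preserves finite complexes when $f$ is of finite type. The same then holds for $\iota^!$, for any immersion $\iota$.

A cofiltered diagram $(F_i)$ of finite complexes is \emph{uniform} if it is uniformly bounded and all the sheaves $\mathrm H^n(F_i)$ are locally constant on one stratification.

\begin{lemma}\label{lem:limits}
For a uniform diagram, $\mathrm H^n(\lim F_i)=\lim\mathrm H^n(F_i)$. Its limit is preserved by arbitrary pullbacks, by extension by zero, and by tensoring with objects of $\Dc(X,\Zl)$.
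\end{lemma}

\begin{proof}
Restriction to a locally closed subscheme commutes with limits \cite[Corollary 6.1.5]{BS}, so all assertions can be checked on strata. This settles extension by zero, and also tensor products, since a dualizable object commutes with limits.

For the rest, truncation reduces us to a connected $X$ and to sheaves $F_i$ given by finite $\pi_1(X)$-modules $A_i$. A w-contractible affine $W$ lifts to the universal cover, so $F_i(W)=C(\pi_0W,A_i)$. As $\pi_0W$ is a retract of some $\beta J$, this diagram is a retract of $(A_i^J)$. The latter has no higher limits. Hence $\lim F_i$ is the sheaf represented by the limit of the finite \'etale schemes $F_i$, and this description is stable under pullback.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $F=\lim F_i$ for a uniform diagram. Then $\cHom(F,-)$ commutes with filtered colimits in $\D^{\ge0}(X)$. For finite $N$ we have $\colim\cHom(F_i,N)\cong\cHom(F,N)$.
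\end{lemma}

\begin{proof}
Truncate, filter by strata, and use the adjunctions $(\iota_!,\iota^!)$. We may thus assume that the $F_i$ are finite \'etale group schemes. Resolve $F$ by the bar complex for $\Z\to\Zl$. Then apply the functorial Breen--Deligne resolution \cite[Theorem 4.5]{Sch} to $F$ and to $\Zl$. This computes $\cHom(F,N)(S)$, by convergent spectral sequences, from the groups $\mathrm H^q(F^a\times\Zl^b\times S,N)$. These are cohomology groups of qcqs schemes, so they commute with the filtered colimits in question. For finite $N$ they are \'etale cohomology groups, and so turn $F=\lim F_i$ into a colimit.
\end{proof}

\begin{definition}
Let $\Sigma$ be a finite set of constructible $\Fl$-sheaves on $X$. A sheaf is \emph{$\Sigma$-profinite} if it is a cofiltered limit of finite iterated extensions of members of $\Sigma$. Let $\D_\Sigma(X)\subset\D(X)$ be the thick subcategory generated by the filtered colimits of $\Sigma$-profinite sheaves.

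A \emph{standard functor} is a composite of pullbacks, finite type direct images, functors $\iota_!$ and $\iota^!$ for immersions, and tensor products with constructible $\Zl$-sheaves.
\end{definition}

By Lemma \ref{lem:limits}, $g^*$ and $\iota_!$ map $\D_\Sigma$ to $\D_{g^*\Sigma}$ and $\D_{\iota_!\Sigma}$. The objects of $\D_{\{\Fl\}}(X)$ are the solid unipotent sheaves of the introduction. They include $A_X$ for every solid module $A$.

\begin{proposition}\label{prop:transfer}
Standard functors commute with filtered colimits of sheaves, and with the limits defining $\Sigma$-profinite sheaves. Moreover:
\begin{enumerate}
\item A natural transformation of standard functors, possibly followed by $\cG$, is invertible on $\D_\Sigma$ if it is invertible on $\Sigma$.
\item Let $\Phi_a,\Psi_a$ be standard functors. Let
\[
\cHom(\Phi_1M,\Psi_1N)\to\cHom(\Phi_2M,\Psi_2N)
\]
be natural in $(M,N)\in\D_\Sigma\times\D_{\Sigma'}$. If it is invertible on $\Sigma\times\Sigma'$, then it is invertible.
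\end{enumerate}
\end{proposition}

\begin{proof}
Each factor of a standard functor preserves finite complexes, is left t-exact up to a shift, and commutes with filtered colimits in $\D^{\ge0}$. It also commutes with limits of uniform diagrams, either as a right adjoint or by Lemma \ref{lem:limits}. Since $\Sigma$ is finite, every partial composite sends a diagram of iterated extensions of members of $\Sigma$ to a uniform diagram. This proves the first assertion, and (1) follows.

For (2), colimits in $M$ become limits, so we may assume that $M$ is $\Sigma$-profinite. By the first part of Lemma \ref{lem:hom}, we may assume that $N$ is $\Sigma'$-profinite. Taking limits in $N$, we may assume that $N\in\Sigma'$. The second part of Lemma \ref{lem:hom} then reduces us to $M\in\Sigma$.
\end{proof}

\section{Lisse sheaves on normal schemes}

Throughout this section, $Z$ is an integral affine scheme with generic point $\eta$, and $\bar\eta$ is a separable closure of $\eta$. We fix a w-contractible affine pro\'etale cover $W\to Z$.

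\subsection{Local constancy}
The following criterion adapts the proof of \cite[Theorem 4.13]{HRS}.

\begin{lemma}\label{lem:constant}
Let $K\in\D(Z,\Lambda)$. Assume that its underlying object in $\D(Z)$ can be built from finite locally constant sheaves by limits and colimits. Then $K|_W\cong(K_{\bar\eta})_W$. In particular, $K$ is lisse if $K_{\bar\eta}$ is perfect.
\end{lemma}

\begin{proof}
The criterion for lying in the image of $\pi_W^*$ does not involve the module structure. It is stable under limits and colimits. It holds for finite locally constant sheaves, which become constant on $W$. Thus $K|_W=\pi_W^*K'$ for some $K'\in\D(S,\Lambda)$, where $S=\pi_0W$.

Write $W\times_Z\bar\eta=\bar\eta\times\Omega$ with $\Omega$ profinite. Since $W\to Z$ is flat, every component of $W$ meets the generic fiber, so $\Omega\to S$ is surjective. It has a section because $S$ is extremally disconnected. We obtain a $Z$-morphism $\bar\eta\times S\to W$ inducing the identity on $\pi_0$. Pulling back along it identifies $K'$ with the pullback of $K_{\bar\eta}$ to $S$.
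\end{proof}

\subsection{Monodromy}
Put $\pi=\pi_1(Z,\bar\eta)$. For a solid $\Zl[[\pi]]$-module $A$, let $\cL(A)$ be the sheaf obtained by descending $A_{\tilde Z}$ along the universal cover $\tilde Z\to Z$. The functor $\cL$ is exact. It commutes with colimits, and with the limit presenting a profinite module.

Given a torsor under a finite group $\Gamma$, we write $\Sigma_\Gamma$ for the set of sheaves attached to the simple $\Fl[\Gamma]$-modules.

\begin{proposition}\label{prop:structure}
Let $Z$ be normal, $\Lambda$ c-admissible, and $L\in\Dl(Z,\Lambda)$. There is a profinite quotient ring $R$ of $\Zl[[\pi]]$, with finitely many simple modules, such that each cohomology sheaf of $L$ has the form $\cL(A)$ for a solid $R$-module $A$. The same $R$ works for $L\otimes_\Lambda\Lambda'$, for every solid $\Lambda$-algebra $\Lambda'$.

In particular, all these complexes lie in $\D_{\Sigma_\Gamma}(Z)$ for one finite quotient $\Gamma$ of $\pi$.
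\end{proposition}

\begin{proof}
Let $N=L_{\bar\eta}$, so that $L|_W\cong N_W$. Put $\mathcal H=\mathrm H^n(L)$ and $A=\mathrm H^n(N)$. Then $A$ is solid and $\mathcal H|_W\cong A_W$. The descent datum of $L$ along $\bar\eta\to\eta$ gives ring maps
\[
\Zl[[G_\eta]]\to E(N)\to\iEnd(A),\qquad G_\eta=\mathrm{Gal}(\bar\eta/\eta).
\]

We first show that the action on $A$ factors through $\pi$. Let $\Omega$ be the profinite $G_\eta$-set of the preceding proof. The trivialization over $W$ gives an equivariant isomorphism $A^{\mathrm{triv}}\times\Omega\cong A\times\Omega$ over $\Omega$. Hence the map $(g,w)\mapsto g-1$ from the profinite set $\{(g,w):gw=w\}$ to $\iEnd(A)$ is zero. Every strict henselization of $Z$ lifts to $W$, so every inertia group fixes a point of $\Omega$. Since $Z$ is normal, the inertia groups topologically generate $\ker(G_\eta\to\pi)$. Now apply Lemma \ref{lem:solid}(2).

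Next, $\mathcal H\cong\cL(A)$. Indeed, normality gives $\pi_0(V\times_Z\eta)=\pi_0V$ for every pro\'etale affine $V$. By Lemma \ref{lem:solid}(3), a sheaf locally isomorphic to $A_Z$ is therefore the underived direct image of its restriction to $\eta$. This applies to both $\mathcal H$ and $\cL(A)$, and their restrictions to $\eta$ agree.

Finally, let $I$ be the set of isomorphism classes of simple finite $\Zl[[G_\eta]]$-modules. In each finite quotient of $\Zl[[G_\eta]]$, the primitive central idempotents modulo the radical lift to an orthogonal family. The sets of such lifts are finite and nonempty, and they form an inverse system. A point of the limit is a continuous ring map $\Zl^I\to\Zl[[G_\eta]]$ for which $1_{\{k\}}$ acts as the identity on $k$.

By c-admissibility, some $e=1_{I\setminus I_0}$ with $I_0$ finite vanishes in $E(N)$. Let $R$ be the quotient of $\Zl[[\pi]]$ by the closed ideal generated by $e$. Then $A$ is an $R$-module, and the simple $R$-modules belong to $I_0$.

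The element $e$ also vanishes in $E(N\otimes_\Lambda\Lambda')$, and the earlier steps used only solidity. This proves the assertion on $\Lambda'$. For the last one, choose $\Gamma$ through which all simple $R$-modules factor, and apply Lemma \ref{lem:solid}(1).
\end{proof}

\begin{corollary}\label{cor:framed}
If $\Lambda$ is c-admissible, every object of $\Dc(X,\Lambda)$ lies in some $\D_\Sigma(X)$.
\end{corollary}

\begin{proof}
Stratify $X$ by connected normal affine schemes on which the sheaf is lisse.
\end{proof}

\section{Finiteness}

\subsection{Cell decompositions}
The next argument is modeled on the construction of minimal cell structures in topology, compare \cite{Wal}. We attach the cells on the Pontryagin dual side, where only \'etale sheaves occur.

\begin{theorem}\label{thm:cells}
Let $T$ be a connected scheme with a geometric point $t$, and assume that $\bigoplus_n\mathrm H^n(T,\Fl)$ is finite. There are $P\in\D(T)$ and a map $\Zl\to P_t$ with the following properties.
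\begin{enumerate}
\item The induced map $\cHom(P,M)\to M_t$ is invertible for all $M\in\D_{\{\Fl\}}(T)$.
\item The sheaf $\Zl$ is a successive extension of $\dim\mathrm H^*(T,\Fl)$ shifts of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the category of \'etale sheaves that are filtered unions of finite iterated extensions of $\Fl$. These are the discrete $\ell$-primary modules over the pro-$\ell$ fundamental group. So $\mathcal C$ is closed under kernels, cokernels and sums. It is also closed under extensions, because $\Ext^1(F,-)$ commutes with filtered colimits for finite locally constant $F$.

Let $\mathcal D\subset\D(T_\et,\Z)$ be the localizing subcategory generated by $\Fl$. Its objects have cohomology in $\mathcal C$. It contains every bounded below complex with cohomology in $\mathcal C$.

Put $Q=\Ql/\Zl$, and let $J$ be the image of $t_*Q$ under the right adjoint of the inclusion of $\mathcal D$. Then
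\begin{equation}\label{eq:J}
\Hom(F,J[-n])=\Hom(\mathrm H^n(F)_t,Q)\qquad(F\in\mathcal D).
\end{equation}
The counit $J\to t_*Q$ factors through $\tau^{\ge0}J\in\mathcal D$. By adjunction $J$ is a retract of $\tau^{\ge0}J$, so it lies in degrees $\ge0$. By \eqref{eq:J}, $\Ext^*(\Fl,J)$ is a single copy of $\Fl$ in degree $0$.

Let $F\in\mathcal D$ be bounded below, with $b=\dim\Ext^*(\Fl,F)$ finite. We claim that $F$ is a successive extension of $b$ shifts of $J$. If $F\ne0$, its lowest cohomology sheaf $\mathrm H^n(F)$ contains $\Fl$. This gives a nonzero map $\alpha\colon\Fl[-n]\to F$, so $b>0$. By \eqref{eq:J}, there is a map $\beta\colon F\to J[-n]$ with $\beta\alpha\neq0$. Hence $\beta$ is surjective on $\Ext^*(\Fl,-)$, and its fiber has invariant $b-1$. The claim follows by induction. It applies to $F=Q$, since $\Ext^*(\Fl,Q)=\mathrm H^*(T,\Fl)$.

Now regard \'etale sheaves as pro\'etale sheaves, and put $F^\vee=\iHom_\Z(F,Q)\in\D(T)$. Define $P=J^\vee$. As $Q^\vee=\Zl$, we obtain (2).

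If $F=\bigcup F_i\in\mathcal C$, then $F^\vee=\lim F_i^\vee$ is an $\{\Fl\}$-profinite sheaf in degree $0$, by Lemma \ref{lem:limits}. Hence $P$ lies in degrees $\le0$, with $\mathrm H^{-n}(P)=\mathrm H^n(J)^\vee$. For a sheaf $M$, each cohomology group of $\cHom(P,M)$ depends only on a bounded truncation of $P$. So Lemma \ref{lem:hom} shows that $\cHom(P,-)$ commutes with filtered colimits of sheaves. It also shows that the natural map
\[
\cHom_\Z(\Fl,J)\to\cHom(P,\Fl^\vee)
\]
is invertible, by reduction to biduality for finite locally constant sheaves. The source is the discrete group $\Fl$. Thus $\cHom(P,\Fl)=\Fl$, generated by a map $P\to\Fl$ that is surjective on $\mathrm H^0$.

Choose $\Zl\to P_t$ lifting $1\in\Fl$. Then (1) holds for $M=\Fl$. Both sides of (1) commute with extensions, with the limits defining $\{\Fl\}$-profinite sheaves, and with filtered colimits of sheaves. This proves (1).
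\end{proof}

We remove the unipotence assumption by a descendability argument, in the sense of \cite{Mat}.

\begin{corollary}\label{cor:cells}
Let $h\colon T'\to T$ be a torsor under a finite group $\Gamma$. Assume that $\bigoplus_n\mathrm H^n(T,k)$ is finite for each $k\in\Sigma_\Gamma$. Then $\Zl$ lies in the thick subcategory generated by finitely many objects $P_a\in\D(T)$, equipped with maps $\Zl\to(P_a)_{t_a}$ that induce isomorphisms
\[
\cHom(P_a,M)\cong M_{t_a}\qquad(M\in\D_{\Sigma_\Gamma}(T)).
\]
In particular, if such an $M$ is a $\Lambda$-module, then $\cG(T,M)$ lies in the thick subcategory of $\D(*,\Lambda)$ generated by the stalks $M_{t_a}$.
\end{corollary}

\begin{proof}
Each connected component of $T'$ has finite total $\Fl$-cohomology. Let the $P_a$ be the direct images of the objects that Theorem \ref{thm:cells} attaches to these components. Since $h_*$ is left adjoint to $h^*$, they corepresent stalks. The thick subcategory they generate contains $h_*\Zl$.

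For large $n$, the group $\mathrm H^n(T,V)$ vanishes for every $\Zl[\Gamma]$-lattice $V$. This follows from the hypothesis and from $V=\lim V/\ell^m$. Dualizing a free resolution gives an exact sequence of lattices
\[
0\to\Zl\to F^0\to\dots\to F^{n-1}\to V\to0,
\]
with each $F^i$ finite free over $\Zl[\Gamma]$. Its class in $\mathrm H^n(T,\iHom(V,\Zl))$ is zero. So $\Zl$ is a retract in $\D(T)$ of the complex $F^\bullet$, whose terms are sums of copies of $h_*\Zl$.
\end{proof}

\subsection{Direct images}

\begin{theorem}\label{thm:finite}
Let $\Lambda$ be c-admissible, let $f\colon Y\to X$ be of finite type, and let $M\in\Dc(Y,\Lambda)$. Then $f_*M$ is constructible. For every solid $\Lambda$-algebra $\Lambda'$, the map $f_*M\otimes_\Lambda\Lambda'\to f_*(M\otimes_\Lambda\Lambda')$ is invertible.
\end{theorem}

\begin{proof}
Assume first that $Y$ is connected, normal and affine, and that $M$ is lisse. Choose $\Gamma$ as in Proposition \ref{prop:structure}. By Gabber's theorem, the complexes $f_*k$ for $k\in\Sigma_\Gamma$ are finite. Stratify $X$ by integral affine schemes $Z$ on which their cohomology sheaves are locally constant. By Proposition \ref{prop:transfer}, the complex $(f_*M)|_Z$ is built from finite locally constant sheaves by limits and colimits. By Lemma \ref{lem:constant}, it remains to show that the stalks of $f_*M$ are perfect.

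Let $x$ be a geometric point of $X$, and put $T=Y\times_XX_{(x)}$. The natural map
\[
\cG(T,M|_T)\to(f_*M)_x
\]
is invertible when $M$ is replaced by a member of $\Sigma_\Gamma$. So it is invertible by Proposition \ref{prop:transfer}(1). The groups $\mathrm H^*(T,k)=\mathrm H^*(f_*k)_x$ are finite, so Corollary \ref{cor:cells} applies. As the stalks of $M$ are perfect, so is $\cG(T,M|_T)$.

The same proof applies to $M\otimes_\Lambda\Lambda'$, with the same $\Gamma$. The change of coefficients map is therefore a map of constructible $\Lambda'$-sheaves, and we can test it on stalks. There it is the case $P=\Zl$ of
\[
\cHom(P,M|_T)\otimes_\Lambda\Lambda'\to\cHom(P,M|_T\otimes_\Lambda\Lambda').
\]
This is invertible for each $P=P_a$, hence for $P=\Zl$.

In general, we use Noetherian induction on a reduced closed subscheme $Y'$ supporting $M$. Choose a nonempty connected normal affine open $U\subset Y'$ on which $M$ is lisse, and let $\iota\colon U\to Y$ be the immersion. The first case applies to $\iota$ and to $f\iota$. The cone of $M\to\iota_*\iota^*M$ is therefore constructible, and it is supported on $Y'\setminus U$. Both assertions follow.
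\end{proof}

\subsection{Necessity of the condition}
The idea is to spread an infinite family of idempotents over infinitely many points by a Fourier transform.

\begin{proposition}\label{prop:converse}
Condition (3) of Theorem \ref{intro:main} implies that $\Lambda$ is c-admissible.
\end{proposition}

\begin{proof}
Let $B=\Zl^I\to E(N)$ be given. We first upgrade this action up to homotopy to a module structure. Put $\Lambda'=\Lambda\sotimes B$. The diagonal of $I\times I$ defines an idempotent of $B\sotimes B=\Zl^{I\times I}$. By Lemma \ref{lem:solid}(4), it gives an idempotent $\delta$ of $E(N)\sotimes B=E(N\otimes_\Lambda\Lambda')$. Let $N'$ be its image, a perfect $\Lambda'$-complex.

For a solid $B$-module $A$, the map $A\to\delta(A\sotimes B)$ is invertible. Applying this to the cohomology of $N$ shows that $N\to N'$ is an isomorphism of $\Lambda$-complexes. It matches the two actions of $B$ on cohomology.

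Choose an algebraically closed field $k$ of characteristic $p$ containing distinct elements $a_i$, $i\in I$. Let $f\colon\A^2_k\to\A^1_k$ be the map $(s,x)\mapsto s$. Let $h_i$ be the cover $y^p-y=(s-a_i)x$, and put $L_i=h_{i*}\Zl/\Zl$. The Fourier transform of a constant sheaf gives
\[
f_*L_i\cong a_{i*}\Zl^{p-1}[-2].
\]
The sheaf $L=\prod_iL_i$ is locally free of rank $p-1$ over $B$. Hence $M=L\otimes_BN'_{\A^2}$ is locally isomorphic to $N^{p-1}_{\A^2}$, and so is a lisse $\Lambda$-sheaf.

Let $U$ be an open subset of $\A^1_k$, or the geometric generic point. Let $e_U\in B$ be the idempotent of $\{i:a_i\in U\}$, which is zero in the second case. Taking products gives $\cG(U\times\A^1,L)\cong(e_UB)^{p-1}[-2]$. We claim that
\[
\cG(U\times\A^1,L)\otimes_BA\to\cG(U\times\A^1,L\otimes_BA_{\A^2})
\]
is invertible for every solid $B$-module $A$. This holds for finite $A$, which are perfect over $B$. It passes to profinite $A$, by Lemma \ref{lem:limits} and the dualizability of $L$ and $e_UB$. It then passes to filtered colimits. Consequently
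\[
\cG(U,f_*M)\cong(e_UN')^{p-1}[-2].
\]

In particular, the generic stalk of $f_*M$ vanishes. By assumption $f_*M$ is constructible, so it vanishes on a dense open $U$. Thus $e_U$ acts by zero on the cohomology of $N$. Being idempotent, it vanishes in $E(N)$. Only finitely many $a_i$ lie outside $U$, so we are done.
\end{proof}

Since (2) trivially implies (3), this completes the proof of Theorem \ref{intro:main}.

\section{Duality}

In this section, $\Lambda$ is c-admissible. By Corollary \ref{cor:framed}, Proposition \ref{prop:transfer} applies to constructible $\Lambda$-sheaves. To pass from $\Zl$-linear to $\Lambda$-linear homomorphisms, we use the bar resolution
\begin{equation}\label{eq:bar}
\cHom_\Lambda(M,N)=\operatorname{Tot}\,\iHom\big(\Lambda^{\otimes\bullet},\cHom(M,N)\big).
\end{equation}
Standard functors are lax $\D(*)$-linear, so they act compatibly on the two sides.

\subsection{The six operations}
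For a separated finite type morphism $f$ with a compactification $f=\bar f\circ j$, put $f_!=\bar f_*j_!$.

\begin{theorem}\label{thm:six}
The categories $\Dc(-,\Lambda)$ are stable under $\otimes$, $\iHom$, $f^*$, $f_*$ and $f_!$. On them, $f_!$ is independent of the compactification, compatible with composition, and has a right adjoint $f^!$. Proper and smooth base change and the projection formula hold. Moreover:
\begin{enumerate}
\item If $f$ is smooth of relative dimension $d$, then $f^!=f^*(d)[2d]$.
\item If $i$ is a closed immersion of regular schemes of codimension $c$, then $i^!\Lambda=\Lambda(-c)[-2c]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:finite} and the localization sequence, $\iota^!$ preserves constructibility and commutes with change of coefficients, for any immersion $\iota$. So (2) follows from the case $\Lambda=\Zl$, which is Gabber's purity theorem \cite[Expos\'e XVI]{ILO}. For lisse $L$ we have
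\[
\iHom_\Lambda(\iota_!L,N)=\iota_*\big(\iHom_\Lambda(L,\Lambda)\otimes_\Lambda\iota^!N\big),
\]
so $\iHom$ preserves constructibility.

The base change maps are invertible by Proposition \ref{prop:transfer}(1) and the case of finite coefficients. The assertions on compactifications and composition follow from proper base change, as in \cite[Expos\'e XVII]{SGA4}. Proper base change also lets us check the projection formula on strata where the sheaf on the base is dualizable, and there it is formal.

Let $f$ be smooth, and let $N$ lie in some $\D_{\Sigma'}$. By Proposition \ref{prop:transfer}(1), the projection map $f_!\Zl(d)[2d]\otimes N\to f_!f^*N(d)[2d]$ is invertible. So the $\ell$-adic trace gives a natural map $f_!f^*N(d)[2d]\to N$, which is $\Lambda$-linear when $N$ is a $\Lambda$-module. It induces
\[
\cHom(M,f^*N(d)[2d])\to\cHom(f_!M,N).
\]
For constructible $\Fl$-sheaves both sides are discrete, and the map is invertible by Poincar\'e duality \cite[Expos\'e XVIII]{SGA4}. Proposition \ref{prop:transfer}(2) and \eqref{eq:bar} give (1).

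Thus $f^!$ exists when $f$ is an immersion followed by a smooth map. In general, cover the source by finitely many opens on which this holds. By Zariski descent, $M\mapsto\mathrm R\!\Hom_\Lambda(f_!M,N)$ is a finite limit of representable functors on $\Dc$. It is therefore representable.
\end{proof}

\subsection{Biduality}

\begin{theorem}\label{thm:dual}
Let $\omega\in\Dc(X,\Zl)$. Assume that every constructible $\Fl$-complex is reflexive with respect to $\omega/\ell$. Put $\omega_\Lambda=\omega\otimes\Lambda$ and $\mathbb D=\iHom_\Lambda(-,\omega_\Lambda)$. Then $M\to\mathbb D\mathbb DM$ is invertible for all $M\in\Dc(X,\Lambda)$.
\end{theorem}

By \cite[Expos\'e XVII, Th\'eor\`eme 0.2]{ILO}, one can take $\omega=f^!\Zl$ for any separated finite type morphism $f$ from $X$ to a finite-dimensional regular excellent scheme.

\begin{proof}
For a geometric point $x$, let $g\colon X_{(x)}\to X$ be the strict henselization and $i$ the inclusion of its closed point. Put $\Gamma_x=i^!g^*$. These functors are jointly conservative on constructible sheaves, as one sees at a generic point of the support. Formally,
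\[
\Gamma_x\mathbb D\mathbb DM=\iHom_\Lambda\big((\mathbb DM)_x,\Gamma_x\omega_\Lambda\big),
\]
and the map $\Gamma_xM\to\Gamma_x\mathbb D\mathbb DM$ is induced by the evaluation pairing
\begin{equation}\label{eq:pairing}
\Gamma_xM\otimes_\Lambda(\mathbb DM)_x\to\Gamma_x\omega_\Lambda.
\end{equation}
All three complexes in \eqref{eq:pairing} are perfect, by Theorem \ref{thm:six}.

Suppose first that $\Lambda=\Fl$. Biduality for the constant sheaf on the closure of $x$ shows that $\Gamma_x(\omega/\ell)$ is invertible. Biduality for $M$ then says that \eqref{eq:pairing} is perfect.

For general $\Lambda$, it follows that $\Gamma_x\omega_\Lambda=\Gamma_x\omega\otimes\Lambda$ is invertible. It remains to show that \eqref{eq:pairing} is perfect. Consider the map
\[
\cHom\big(g^*M,g^*(\omega\otimes N)\big)\to\cHom\big(\Gamma_xM,\Gamma_x(\omega\otimes N)\big).
\]
By the case just treated, it is invertible when $M$ is a constructible $\Fl$-sheaf and $N=\Fl$. By Proposition \ref{prop:transfer}(2), it is invertible for our $M$ and for $N=\Lambda_X\in\D_{\{\Fl\}}(X)$. By \eqref{eq:bar}, so is its $\Lambda$-linear version.

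The source of that version is $\cG(X_{(x)},g^*\mathbb DM)$, which equals $(\mathbb DM)_x$ by Proposition \ref{prop:transfer}(1). Thus $(\mathbb DM)_x\cong\iHom_\Lambda(\Gamma_xM,\Gamma_x\omega_\Lambda)$, as required.
\end{proof}

\section{Weil sheaves}\label{sec:weil}

Assume that $\ell\nmid2q$. We use de Jong's conjecture in the following form \cite{dJ,Gai}. Let $Z_0$ be a normal geometrically connected variety over a finite extension of $\F_q$, and let $K$ be a local field of characteristic $\ell$. Then every continuous representation $\pi_1(Z_0)\to\mathrm{GL}_n(K)$ has finite image on the geometric fundamental group.

\subsection{Finiteness of the monodromy algebra}
Let $Z_0$ be as above and affine. Let $Z$ be its base change to $\bar\F_q$, and $\pi=\pi_1(Z,\bar\eta)$. Let $\phi$ be the automorphism of $\pi$ given by a lift of Frobenius. For a $\phi$-stable open normal subgroup $\pi'\subset\pi$, let $G$ be the quotient of $\pi$ by the kernel of the pro-$\ell$ completion of $\pi'$. It is virtually pro-$\ell$. It is topologically finitely generated, since $\mathrm H^1(\pi',\Fl)$ is finite.

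The use of Frobenius fixed loci in the next proof follows \cite{dJ,EK}.

\begin{lemma}\label{lem:integral}
For $g\in G$ and $n\ge1$, there is a monic polynomial $h\in\Zl[T]$ with the following property. If $\Lambda$ is any solid $\Zl$-algebra and $\rho\colon G\to\mathrm{GL}_n(\Lambda)$ is conjugate to $\rho\circ\phi$, then $h(\rho(g))=0$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the largest commutative profinite quotient of $\Zl[[G^n]]^{S_n}$. It represents continuous $n$-dimensional determinants of $G$, and it is a finite product of complete Noetherian local rings \cite[Propositions 1.6, 3.3, 3.7]{Che}. Let $\mathcal R_\phi$ be its largest quotient on which $\phi$ acts trivially.

We claim that $\mathcal R_\phi$ is finite over $\Zl$. Otherwise there is a continuous map $\mathcal R_\phi\to\F[[t]]$ with infinite image, where $\F/\Fl$ is finite. It comes from a semisimple representation $\sigma$ with $\sigma\circ\phi\cong\sigma$ \cite[Theorem 2.12]{Che}. This representation is continuous over a finite extension of $\F((t))$ \cite[Proposition 3.6]{WE}.

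Each absolutely irreducible summand of $\sigma$ is fixed by a power of $\phi$. An intertwiner normalizes the order spanned by the image of $G$. After a finite extension and a rescaling, it therefore generates a relatively compact group. So the summand extends continuously to the arithmetic fundamental group over a finite field. By de Jong's conjecture, $\sigma(G)$ is finite. Then $\mathcal R_\phi\to\F[[t]]$ has finite image, a contradiction.

Now let $\rho$ be given. The ring $\Zl[[G^n]]$ acts on $(\Lambda^n)^{\otimes n}$. Its $S_n$-invariants preserve the image of the antisymmetrizer, which is free of rank one. This gives a $\phi$-invariant ring map $\Zl[[G^n]]^{S_n}\to\Lambda$. By Lemma \ref{lem:solid}(2), it factors through $\mathcal R_\phi$. So the characteristic polynomial of $\rho(g)$ is the image of a fixed monic polynomial $\chi_g\in\mathcal R_\phi[T]$. Take any monic $h\in\Zl[T]$ that vanishes in the finite $\Zl$-algebra $\mathcal R_\phi[T]/\chi_g$.
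\end{proof}

\begin{lemma}\label{lem:finitealgebra}
Let $\Lambda$ be c-admissible, and let $L\in\Dl(Z,\Lambda)$ be isomorphic to its Frobenius pullback. Then the ring $R$ in Proposition \ref{prop:structure} can be chosen finite over $\Zl$.
\end{lemma}

\begin{proof}
Take $\Gamma$ as in that proposition, and choose $\pi'$ inside $\ker(\pi\to\Gamma)$. Then $\pi$ acts through $G$ on the cohomology of $N=L_{\bar\eta}$, and on that of all its solid base changes. Represent $N$ by a bounded complex of finite projective modules, whose sum is a summand of $\Lambda^m$.

For a prime $\mathfrak p$ of $\Lambda_*$, the underived tensor product $\Lambda\otimes_{\Lambda_*}\kappa(\mathfrak p)$ is a solid algebra with underlying ring $\kappa(\mathfrak p)$. After base change to it, $N$ has free cohomology of rank at most $m$, and Lemma \ref{lem:integral} applies. Hence for each $g\in G_\eta$ there is a monic $h_g\in\Zl[T]$ such that $h_g(g)\in E(N)(*)$ vanishes over every $\kappa(\mathfrak p)$.

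A map of perfect complexes that vanishes over every residue field is tensor nilpotent \cite[Theorem 3.6]{Tho}. A tensor nilpotent endomorphism of a dualizable object is nilpotent. So every element of $G$ acts on $A=\bigoplus_n\mathrm H^n(N)$ by an operator integral over $\Zl$.

For extremally disconnected $S$, the ring $E(N)(S)$ is a quotient of a subring of $\mathrm M_m(\Lambda(S))$. So the action on $A$ satisfies the standard polynomial identity of degree $2m$. Fix finitely many topological generators of $G$, closed under inversion. Let $R$ be the quotient of $\Zl[[G]]$ by the closed ideal generated by this identity and by the integral equations for the words of length at most $2m$. By Lemma \ref{lem:solid}(2), $A$ is an $R$-module.

Shirshov's theorem \cite[\S4.2]{Row} says that a finitely generated algebra with a monic identity of degree $d$ is a finite module, provided the words of length at most $d$ are integral. So the generators span a dense subalgebra of $R$ that is finite over $\Zl$. This subalgebra is compact, and hence equal to $R$.
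\end{proof}

\subsection{Independence of the topology}

\begin{theorem}\label{thm:weil}
Let $X_0$ be of finite type over $\F_q$, and let $\Lambda$ be c-admissible. Then
\[
\Dc(X_0^{\mathrm{Weil}},\Lambda^\circ)\to\Dc(X_0^{\mathrm{Weil}},\Lambda)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Put $X=X_0\otimes\bar\F_q$. The ring $\Lambda^\circ$ is c-admissible by Proposition \ref{prop:examples}. By Theorem \ref{thm:finite} and the proof of Theorem \ref{thm:six}, the functors $\iHom$ and $\cG(X,-)$ commute with $-\otimes_{\Lambda^\circ}\Lambda$ on constructible sheaves. This operation does not change the value of a perfect complex on $*$. So $\Dc(X,\Lambda^\circ)\to\Dc(X,\Lambda)$ is fully faithful.

It remains to show that the sheaf underlying a Weil sheaf lies in the image; the Weil structure then descends by full faithfulness. After stratifying and replacing Frobenius by a power, we may assume that we are given $L$ on $Z$ as in Lemma \ref{lem:finitealgebra}.

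Let $\mathcal I\subset\D(Z)$ be the localizing subcategory generated by the locally free $\Zl$-sheaves of finite rank. It is closed under tensor products. It contains $\cL(V)$ for every continuous $\pi$-module $V$ that is finitely generated over $\Zl$, since a finite module is a quotient of two lattices. Let $r\colon\D(Z)\to\mathcal I$ be the right adjoint of the inclusion. As $\Lambda^\circ_Z\in\mathcal I$, the object $rL$ is a $\Lambda^\circ$-module, and the counit $rL\to L$ is $\Lambda^\circ$-linear.

Let $\cL(A)$ be a cohomology sheaf of $L$. Since $R$ is finite over $\Zl$, the module $A^\circ$ is a filtered union of $R$-modules that are finitely generated over $\Zl$. Thus $\cL(A^\circ)\in\mathcal I$. We claim that $r\cL(A)=\cL(A^\circ)$.

Let $C$ be the cone of $\cL(A^\circ)\to\cL(A)$, and let $F$ be locally free of finite rank. Then $F\otimes C$ lies in $\D_{\Sigma_\Gamma}(Z)$ for a large enough $\Gamma$. Its stalks have value zero on $*$, because $A^\circ(*)=A(*)$. By Corollary \ref{cor:cells}, $\mathrm R\Gamma(Z,F\otimes C)=0$. Hence $rC=0$, which proves the claim.

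It follows that $rL$ is bounded, with cohomology sheaves $\cL(A^\circ)$. Its stalk at $\bar\eta$ has relatively discrete cohomology, and its value on $*$ is $N_*=L_{\bar\eta}(*)$. So this stalk is $N_*\otimes_{\Lambda_*}\Lambda^\circ$, which is perfect. By Lemma \ref{lem:constant}, $rL$ is lisse over $\Lambda^\circ$. Finally, $rL\otimes_{\Lambda^\circ}\Lambda\to L$ is a map of lisse sheaves that is invertible at $\bar\eta$. It is therefore invertible.
\end{proof}

The last assertion of Theorem \ref{intro:weil} follows. Indeed, $\Lambda^\circ$ is the filtered colimit of its finitely generated subalgebras, and $\Dc(X,-)$ commutes with filtered colimits \cite[Proposition 5.2]{HRS}.

\end{document}
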